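\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\Js}{J^{\#}}
\newcommand{\tH}{\tilde H}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Lam}{\Lambda}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title[Exact congruences of shifted Littlewood--Richardson coefficients]{Exact congruences of shifted Jack and Macdonald Littlewood--Richardson coefficients}
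\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mickler proved that shifted Jack and Macdonald Littlewood--Richardson
coefficients are congruent modulo a hook when one of their three partitions
changes by a single box move. We determine all linear congruences in one
partition that hold in each of the three positions and for all values of the
other two. They are parametrized by symmetric polynomials in the contents of the
boxes. This gives the exact modulus for an arbitrary pair of partitions, which
can be an arbitrarily high power of a hook. The Macdonald classification holds
over $\ZZ[q^{\pm1},t^{\pm1}]$ and implies the integrality part of a conjecture of
Alexandersson and F\'eray. We also show that the ratio of two adjacent Macdonald
coefficients need not tend to a nonzero constant along their hook locus.
\end{abstract}
\maketitle

\subsection*{Introduction}

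Give the box $s=(i,j)$ of a Young diagram the \emph{content} and the \emph{weight}
\[
\ct(s)=\al(j-1)-(i-1),\qquad \chi(s)=q^{j-1}t^{1-i},
\]
and put $B_\ka=\sum_{s\in\ka}\chi(s)$. Suppose that $\tk$ arises from $\ka$ by
moving one box to a lower row, a move called a \emph{pivot}. Then $B_\ka-B_{\tk}$
is a signed monomial times $1-q^at^b$ with $a,b\ge1$, and the two diagrams share
the hook $h=a\al+b$.

For $\sigma=(\mu,\nu,\lambda)$ let $g_\sigma=g^\lambda_{\mu\nu}$ be the normalized
shifted Jack Littlewood--Richardson coefficient (Section~\ref{sec:cong}). It lies
in $R=\QQ[\al^{\pm1}]$. Mickler \cite[Theorem~1]{M2} proved his conjecture from
\cite{M1} that $g_\sigma$ is unchanged modulo $h$ when one entry of $\sigma$
undergoes a pivot. One may ask what happens for other pairs of partitions, whether
the modulus is best possible, and which relations hold with more than two terms.
We answer all three questions.

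Call a family $\gamma=(\gamma_\ka)_{\ka\vdash N}$ in $\QQ(\al)$ a
\emph{congruence} if
\begin{equation}\label{eq:def}
\sum_{\ka\vdash N}\gamma_\ka\,g^\ka_{\mu\nu}\in R
\quad\text{and}\quad
\sum_{\ka\vdash N}\gamma_\ka\,g^\lambda_{\mu\ka}\in R
\qquad\text{for all }\mu,\nu,\lambda .
\end{equation}
These are the \emph{output} and the \emph{input} condition. The other input is
covered by $g^\lambda_{\mu\nu}=g^\lambda_{\nu\mu}$. Mickler's theorem is the case
$\gamma_\ka=1/h$, $\gamma_{\tk}=-1/h$, with all other entries zero. Write
$j_\ka=\langle J_\ka,J_\ka\rangle_\al$. For a symmetric polynomial $\phi$ in $N$
variables, write $\phi(\ka)$ for its value at the contents of $\ka\vdash N$.

\begin{theorem}[All Jack congruences]\label{thm:jack}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\gamma$ is a congruence.
\item[(b)] The input condition holds for the ordinary coefficients, that is,
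whenever $|\lambda|=|\mu|+N$.
\item[(c)] There is a symmetric polynomial $\phi$ over $R$ with
$\gamma_\ka=\phi(\ka)/j_\ka$ for all $\ka\vdash N$.
\end{enumerate}
\end{theorem}

Let $\ka\ne\tk$ have the same size. Their \emph{modulus} is the greatest common
divisor of all differences $g_\sigma-g_{\tilde\sigma}$, where $\tilde\sigma$ is
obtained from $\sigma$ by replacing one entry $\ka$ with $\tk$. For coprime
$a,b\ge1$ let $r_{a,b}(\ka,\tk)$ be the multiplicity of $1-q^at^b$ in
$B_\ka-B_{\tk}$.

\begin{theorem}[The exact Jack modulus]\label{thm:modulus}
Up to a unit of $R$, the modulus of $\ka$ and $\tk$ is
\[
\prod_{\substack{a,b\ge1\\ \gcd(a,b)=1}}(a\al+b)^{r_{a,b}(\ka,\tk)} .
\]
\end{theorem}

For a pivot this product is $h$ up to a scalar, so the modulus of \cite{M2} is
optimal. In general $a\al+b$ occurs exactly when $\ka$ and $\tk$ have the same
multiset of contents at $\al=-b/a$. For instance $(3)$ and $(1,1,1)$ have modulus
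$\al+1$, although the only pivot out of $(3)$ has hook $2\al+1$.

\begin{example}\label{ex:square}
The partitions $4211$ and $332$ are not related by a pivot, and
$B_{4211}-B_{332}=t^{-3}(1-qt)(1-q^2t^2)$. Their modulus is $(\al+1)^2$. Indeed,
with $C=8\al^4(\al+2)(\al+3)(2\al+1)(2\al+3)(3\al+1)$, the Pieri rule gives
\[
g^{4211}_{321,11}=C\al(4\al+3),\qquad g^{332}_{321,11}=C(2\al+1)(3\al+2),
\]
and the difference is $-2C(\al+1)^2$.

Every exponent occurs. Start from $(2^k-1,\dots,2,1)$ and, for $1\le i\le2^k$, add
a box in row $i$ to $\ka$ if $i-1$ has even binary digit sum, and to $\tk$
otherwise. This is Prouhet's splitting. It gives
$B_\ka-B_{\tk}=q^{2^k-1}\prod_{l<k}(1-(qt)^{-2^l})$, so the modulus is $(\al+1)^k$.
\end{example}

In the Macdonald case we work over $\cR=\ZZ[q^{\pm1},t^{\pm1}]$. As in \cite{M2}
we normalize by
\[
\hat g^\lambda_{\mu\nu}=t^{-n(\mu)-n(\nu)-n(\lambda)}g^\lambda_{\mu\nu}(q,t),
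\qquad n(\ka)=\sum_i(i-1)\ka_i .
\]
Congruences and moduli are defined as above, with $\hat g$, $\cR$ and $\QQ(q,t)$
in place of $g$, $R$ and $\QQ(\al)$. Put
\[
\pi_\ka=\prod_{\substack{s\in\ka\\ \arm(s)=0}}(1-t^{\leg(s)+1})
\prod_{\substack{s\in\ka\\ \leg(s)=0}}(1-q^{\arm(s)+1}),
\]
and let $\cD(\ka,\tk)$ be the least common multiple of all the powers
$(1-q^at^b)^k$, with $a,b,k\ge1$, that divide $B_\ka-B_{\tk}$.

\begin{theorem}[All Macdonald congruences]\label{thm:mac}
Every $\hat g^\lambda_{\mu\nu}$ lies in $\cR$. For a family
$(\gamma_\ka)_{\ka\vdash N}$ in $\QQ(q,t)$, conditions \textup{(a)} and
\textup{(b)} of Theorem~\ref{thm:jack} are both equivalent to
\begin{enumerate}
\item[(c)] there is a symmetric function $\phi$ over $\cR$ with
$\gamma_\ka=t^{2n(\ka)}\phi[B_\ka]/j_\ka(q,t)$ for all $\ka\vdash N$.
\end{enumerate}
Up to a unit of $\cR$, the modulus of $\ka$ and $\tk$ is
$\gcd(\pi_\ka,\pi_{\tk})\,\cD(\ka,\tk)$.
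\end{theorem}

For a pivot, $\cD$ is the shared hook $1-q^at^b$. So even there
Theorem~\ref{thm:mac} strengthens \cite[Theorem~2]{M2}, both in the modulus and in
the coefficient ring. Let $\bar\pi_\ka$ be obtained from $\pi_\ka$ by replacing
each factor $1-q^at^b$ with $a\al+b$. It is a positive integer times $\al^{\ka_1}$.

\begin{corollary}[Integrality]\label{cor:int}
For all $\mu,\nu,\lambda$,
\[
g^\lambda_{\mu\nu}(q,t)\in\pi_\mu\pi_\nu\,\cR,\qquad
g^\lambda_{\mu\nu}(\al)\in\al^{|\lambda|-|\mu|-|\nu|}\,\bar\pi_\mu\bar\pi_\nu\,\ZZ[\al].
\]
If $a,b\ge1$ and $(1-q^at^b)^k$ divides $B_\ka-B_{\tk}$, then replacing an entry
$\ka$ by $\tk$ preserves $g_\sigma(\al)$ modulo $(a\al+b)^k$ in $\ZZ[\al^{\pm1}]$.
\end{corollary}

Alexandersson and F\'eray \cite{AF} conjectured that $g^\lambda_{\mu\nu}(\al)$ has
nonnegative integer coefficients. They proved Laurent polynomiality over $\QQ$ and
raised the question of a better bound on the power of $\al$.
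Corollary~\ref{cor:int} gives integrality, and its power of $\al$ is attained in
all three examples displayed after their conjecture. We do not address positivity.
For the related structure constants of Jack characters, see Ben Dali \cite{BD}.

The behaviour at a common zero is left open in \cite{M2}. As reported there,
\cite[Conjecture~6.9]{M1} proposes that adjacent Macdonald coefficients, normalized
by a power of $t$, have a nonzero constant limiting ratio along the hook locus. For
unrestricted pivots this property fails, in the input and in the output.

\begin{theorem}[Ratios at a common zero]\label{thm:ratio}
Let $h=1-qt^2$ and $\nu=(5,3,3,2,1)$.
\begin{enumerate}
\item[(i)] For $\lambda=(5,4,3,3,1,1)$, the nonzero Macdonald coefficients
$g^\lambda_{21,\nu}$ and $g^\lambda_{111,\nu}$ vanish to different orders along
$h=0$.
\item[(ii)] For $\lambda=(6,4,3,2,1,1)$ and $\tilde\lambda=(6,3,3,3,1,1)$, the
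leading coefficient of $g^\lambda_{21,\nu}/g^{\tilde\lambda}_{21,\nu}$ along $h=0$
is a rational function of $t$ with a pole in the interval $(-1,0)$.
\end{enumerate}
Both pairs are pivots with shared hook $h$.
\end{theorem}

No monomial normalization repairs either example. We make no claim about forms of
the conjecture that are restricted to special triples.

The proofs rest on earlier work in the following way. In the Jack case,
(c)$\Rightarrow$(a) follows quickly from Lassalle's shift transform \cite{La} and
the Laurent isomorphism of \cite{M2}. The main new step is the converse. We
multiply by the Jack function of a staircase whose slope matches the prime
$a\al+b$, and obtain a triangular system with invertible diagonal. The Macdonald
case uses the plethystic formula of Garsia--Haiman--Tesler \cite{GHT} and, as does
\cite{M2}, the operator integrality of \cite{BGHT}. That the $q,t$-Kostka
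coefficients are symmetric functions of $B_\ka$ is due to Garsia--Tesler \cite{GT}.
Differences and divided differences of the Macdonald polynomials themselves are
the subject of Butler's conjecture and of \cite{BG}; see \cite{GKX,GKSX} for recent
results. Evain \cite{Ev} described the equivariant Chow ring of the Hilbert scheme
by congruences, which is the geometric antecedent of condition (c).

One question remains open. The output condition taken alone is strictly weaker
than (a), and we do not classify its solutions (Section~\ref{sec:output}).

Section~\ref{sec:cong} contains the combinatorial lemmas.
Theorems~\ref{thm:jack} and~\ref{thm:modulus} are proved in Section~\ref{sec:jack},
Theorem~\ref{thm:mac} and Corollary~\ref{cor:int} in Section~\ref{sec:mac}, and
Theorem~\ref{thm:ratio} in Section~\ref{sec:ratio}. Section~\ref{sec:hilb} gives an
application to Hilbert schemes.

\section{Congruences}\label{sec:cong}

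\subsection{Definitions}

Our notation is that of \cite{Mac}. For a ring $O$, let $\Lam_O$ be the ring of
symmetric functions over $O$. It is free on the monomial functions, and also on the
Schur functions. Put
\[
H_\lambda=\prod_{s\in\lambda}\bigl(\al\arm(s)+\leg(s)+1\bigr),\qquad
H'_\lambda=\prod_{s\in\lambda}\bigl(\al(\arm(s)+1)+\leg(s)\bigr).
\]
The Jack function is $J_\lambda=H_\lambda P_\lambda$, where $P_\lambda$ is
$m_\lambda$ plus terms lower in the dominance order. The $J_\lambda$ are orthogonal
for $\langle p_\rho,p_\tau\rangle_\al=\delta_{\rho\tau}z_\rho\al^{\ell(\rho)}$,
with $j_\lambda=H_\lambda H'_\lambda$. They lie in $\Lam_{\ZZ[\al]}$ \cite{KS2},
and the coefficient of $p_1^{|\lambda|}$ in $J_\lambda$ is $1$. The pairing is
perfect on each homogeneous component of $\Lam_R$.

Let $\Lam^*_R$ be the ring of shifted symmetric functions over $R$. We view it as
the $R$-algebra of functions on partitions generated by
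\[
p^*_k(\lambda)=\sum_i\bigl((\al\lambda_i-i)^k-(-i)^k\bigr),\qquad \deg p^*_k=k\ge1.
\]
The shifted Jack function $\Js_\mu$ is the unique shifted symmetric function of
degree at most $|\mu|$ with $\Js_\mu(\lambda)=\delta_{\lambda\mu}\al^{-|\mu|}j_\mu$
for $|\lambda|\le|\mu|$ \cite{KS1}. The coefficients are defined by
\begin{equation}\label{eq:g}
\Js_\mu\Js_\nu=\sum_\lambda \frac{g^\lambda_{\mu\nu}}{j_\lambda}\,\Js_\lambda .
\end{equation}
They vanish unless $\mu,\nu\subseteq\lambda$ and $|\lambda|\le|\mu|+|\nu|$, and
they equal $\langle J_\mu J_\nu,J_\lambda\rangle_\al$ when $|\lambda|=|\mu|+|\nu|$
\cite{AF}. In particular $g^\lambda_{\emptyset\nu}=\delta_{\lambda\nu}j_\nu$.

\subsection{Content congruence}

\begin{lemma}\label{lem:content}
Let $\ka\ne\tk$ be partitions of $N$, and let $a,b\ge1$ be coprime. The largest
power of $a\al+b$ that divides $\phi(\ka)-\phi(\tk)$ for every symmetric polynomial
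$\phi$ over $R$ has exponent $r_{a,b}(\ka,\tk)$.
\end{lemma}
\begin{proof}
It suffices to consider power sums. Put $E=B_\ka-B_{\tk}$. Then
\[
E(e^{\al u},e^u)=\sum_{k\ge0}\frac{u^k}{k!}
\Bigl(\sum_{s\in\ka}\ct(s)^k-\sum_{s\in\tk}\ct(s)^k\Bigr)\in\QQ[\al][[u]].
\]
Write $E=(1-q^at^b)^rE_0$ with $r=r_{a,b}(\ka,\tk)$. The first factor becomes
$(a\al+b)^r$ times a series that specializes to $(-u)^r$ at $\al=-b/a$. At the same
point $E_0$ becomes $E_0(z^{-b},z^a)$ with $z=e^{u/a}$. This is nonzero, because
the kernel of $(q,t)\mapsto(z^{-b},z^a)$ is generated by $1-q^at^b$.
\end{proof}

\subsection{A staircase test}

Fix $N$ and coprime $a,b\ge1$, and define the partition $\eta$ by
\begin{equation}\label{eq:eta}
\eta_i=\bigl\lfloor (N+1-i)\,a/b\bigr\rfloor\qquad(1\le i\le N+1),
\end{equation}
with all further parts zero.

\begin{lemma}\label{lem:stair}
Every box of $\eta$ satisfies $b\arm(s)<a(\leg(s)+1)$. For $\rho\vdash N$, every box
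of $\eta+\rho$ satisfies $b(\arm(s)+1)>a\leg(s)$.
\end{lemma}
\begin{proof}
For $i\le k\le N+1$ we have $|\eta_i-\eta_k-(k-i)a/b|<1$. If a box $s=(i,j)$ of a
partition $\lambda$ has leg $l$, then $\lambda_{i+l+1}<j\le\lambda_{i+l}$. Both
$\eta$ and $\eta+\rho$ have at most $N$ parts, so in either case $i+l\le N$. For
$\lambda=\eta$ we get
\[
\arm(s)\le\eta_i-\eta_{i+l+1}-1<(l+1)a/b .
\]
For $\lambda=\eta+\rho$ we get
$\arm(s)+1\ge\lambda_i-\lambda_{i+l}+1\ge\eta_i-\eta_{i+l}+1>la/b$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\cO$ be the localization of $R$ at $a\al+b$, and let $f\in\Lam_{\QQ(\al)}$ be
homogeneous of degree $N$. If $\langle fJ_\eta,J_{\eta+\tau}\rangle_\al\in\cO$ for
all $\tau\vdash N$, then $f\in\Lam_\cO$.
\end{lemma}
\begin{proof}
Consider the matrix $\langle m_\rho J_\eta,J_{\eta+\tau}\rangle_\al$, with
$\rho,\tau\vdash N$. Its entries lie in $\cO$. The product $m_\rho P_\eta$ is
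$m_{\eta+\rho}$ plus lower terms, hence $P_{\eta+\rho}$ plus lower terms in the $P$
basis. So an entry vanishes unless $\eta+\tau\le\eta+\rho$, that is, unless
$\tau\le\rho$. The diagonal entries are
$H_\eta\langle P_{\eta+\rho},J_{\eta+\rho}\rangle_\al=H_\eta H'_{\eta+\rho}$. By
Lemma~\ref{lem:stair} none of their factors vanishes at $\al=-b/a$. The matrix is
therefore invertible over $\cO$, and the monomial coefficients of $f$ lie in $\cO$.
\end{proof}

\section{Proof of the Jack theorems}\label{sec:jack}

We encode a family $\gamma$ by the symmetric function
$f_\gamma=\sum_{\ka\vdash N}\gamma_\ka J_\ka$ and show that each of (a), (b), (c)
is equivalent to $f_\gamma\in\Lam_R$.

\subsection{The shift transform}

\begin{proposition}[Lassalle {\cite[Section~3]{La}}, Mickler {\cite[Corollary~1]{M2}}]\label{prop:sh}
The formula $\sh(f)(\lambda)=\al^{-|\lambda|}\langle e^{p_1}f,J_\lambda\rangle_\al$
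defines an isomorphism of $R$-modules $\sh\colon\Lam_R\to\Lam^*_R$, and
$\sh(J_\mu)=\Js_\mu$.
\end{proposition}

Thus $f*f'=\sh^{-1}(\sh f\cdot\sh f')$ is a product on $\Lam_{\QQ(\al)}$ that
preserves $\Lam_R$. By \eqref{eq:g},
\begin{equation}\label{eq:tri}
g^\lambda_{\mu\nu}=\langle J_\mu*J_\nu,J_\lambda\rangle_\al .
\end{equation}
Let $\cL_N$ be the set of vectors $(\phi(\ka))_{\ka\vdash N}$, where $\phi$ is a
symmetric polynomial over $R$.

\begin{lemma}\label{lem:lattice}
We have $\cL_N=\{(\langle f,J_\ka\rangle_\al)_{\ka\vdash N}:f\in\Lam_R\}$. Moreover
each of the following is equivalent to $f_\gamma\in\Lam_R$:
\begin{enumerate}
\item[(c)] $(\gamma_\ka j_\ka)_\ka\in\cL_N$;
\item[(d)] $\sum_\ka\gamma_\ka\phi(\ka)\in R$ for every symmetric polynomial $\phi$
over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Telescoping along rows gives
\[
p^*_k(\lambda)=\sum_{s\in\lambda}\bigl((\ct(s)+\al-1)^k-(\ct(s)-1)^k\bigr).
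\]
The summand has degree $k-1$ in $\ct(s)$, and its leading coefficient $k\al$ is a
unit. So $\Lam^*_R$ is generated by the content power sums, and its restriction to
partitions of $N$ is $\cL_N$. As $f$ runs over $\Lam_R$, the degree-$N$ part of
$e^{p_1}f$ runs over the whole degree-$N$ part of $\Lam_R$. The first claim now
follows from Proposition~\ref{prop:sh}.

A homogeneous function of degree $N$ is determined by its pairings with the
$J_\ka$, and $\langle f_\gamma,J_\ka\rangle_\al=\gamma_\ka j_\ka$. This gives (c).
Condition (d) says that $\langle f,f_\gamma\rangle_\al\in R$ for all $f\in\Lam_R$,
and the pairing is perfect.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:jack}]
Assume (c), so that $f_\gamma\in\Lam_R$. By \eqref{eq:tri} the two sums in
\eqref{eq:def} are $\langle J_\mu*J_\nu,f_\gamma\rangle_\al$ and
$\langle J_\mu*f_\gamma,J_\lambda\rangle_\al$. Both lie in $R$, which proves (a).
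Clearly (a) implies (b).

Assume (b). It says that $\langle f_\gamma J_\mu,J_\lambda\rangle_\al\in R$ for all
$\mu,\lambda$. We show that $f_\gamma\in\Lam_\cO$ for the localization $\cO$ of $R$
at each prime $\pp$. If $\pp=a\al+b$ with coprime $a,b\ge1$, this is
Lemma~\ref{lem:test}. At any other prime every $j_\ka$ is a unit. Taking
$\mu=\emptyset$ and $\lambda=\ka$ gives $\gamma_\ka j_\ka\in R$, so
$\gamma_\ka\in\cO$ and again $f_\gamma\in\Lam_\cO$. Hence $f_\gamma\in\Lam_R$,
which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
A nonzero $D\in R$ divides the modulus if and only if the family with
$\gamma_\ka=1/D$, $\gamma_{\tk}=-1/D$ and all other entries zero is a congruence.
By Theorem~\ref{thm:jack} and Lemma~\ref{lem:lattice}(d), this holds if and only if
$D$ divides every $\phi(\ka)-\phi(\tk)$. The modulus divides
$g^\ka_{\emptyset\ka}-g^\ka_{\emptyset\tk}=j_\ka$, so its prime factors have the
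form $a\al+b$ with $a,b\ge1$. Lemma~\ref{lem:content} gives their exponents.
\end{proof}

\subsection{Further congruences}

\begin{corollary}\label{cor:more}
\begin{enumerate}
\item[(i)] The vectors $(g^\lambda_{\mu\ka})_{\ka\vdash N}$ span $\cL_N$ over $R$.
\item[(ii)] If $\gamma,\gamma',\gamma''$ are congruences, of any sizes, then
$\sum_{\mu,\nu,\lambda}\gamma_\mu\gamma'_\nu\gamma''_\lambda\,g^\lambda_{\mu\nu}\in R$.
\item[(iii)] Let $s_0,\dots,s_k$ be distinct addable boxes of a partition $\rho$.
The family with $\gamma_{\rho\cup s_i}=\prod_{l\ne i}(\ct(s_i)-\ct(s_l))^{-1}$, and
zero elsewhere, is a congruence.
\item[(iv)] If $a,b\ge1$ and $a\al+b$ divides $j_\ka$, then it divides the modulus
of $\ka$ and $\tk$ for some $\tk\ne\ka$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Both modules have full rank in $R^{\{\ka\vdash N\}}$. By Theorem~\ref{thm:jack}
and Lemma~\ref{lem:lattice}(d) they have the same dual lattice. Since $R$ is a
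principal ideal domain, they coincide.

(ii) The sum is $\langle f_\gamma*f_{\gamma'},f_{\gamma''}\rangle_\al$.

(iii) The value $\phi(\rho\cup s)$ is a polynomial over $R$ in $\ct(s)$. Its divided
differences lie in $R$, which is condition (d).

(iv) Suppose not, and let $\cO$ be the localization at $a\al+b$. For each
$\tk\ne\ka$ some difference $\phi(\ka)-\phi(\tk)$ is then a unit of $\cO$. By
Lagrange interpolation, some symmetric polynomial over $\cO$ is $1$ at $\ka$ and $0$
at every other partition of $N$. Lemma~\ref{lem:lattice} gives
$J_\ka/j_\ka\in\Lam_\cO$. The coefficient of $p_1^N$ shows that $1/j_\ka\in\cO$, a
contradiction.
\end{proof}

\begin{example}
For $\rho=(2,1)$, part (iii) says that
$g^{31}_{\mu\nu}-2g^{22}_{\mu\nu}+g^{211}_{\mu\nu}$ is always divisible by
$(\al+1)^2$. The modulus of any two of these partitions is only $\al+1$. For
$\mu=(2,1)$ and $\nu=(1)$ the combination is
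\[
2\al^3\bigl[(\al+2)(3\al+1)-4(\al+2)(2\al+1)+(2\al+1)(\al+3)\bigr]=-6\al^3(\al+1)^2 .
\]
\end{example}

\subsection{The output condition alone}\label{sec:output}

By Theorem~\ref{thm:jack} the input condition implies the output condition. The
converse fails. We have $g^{3}_{\mu\nu}\equiv g^{111}_{\mu\nu}$ modulo $\al+1$, and
a nonzero common value would force $\mu,\nu\subseteq(1)$, which is impossible for an
output of size $3$. So $\al+1$ divides every $g^3_{\mu\nu}$, although
$J_3/(\al+1)\notin\Lam_R$. This extra vanishing comes from allowing only two
factors. The functions $J_{(k)}$ generate $\Lam_R$, since the coefficient
$(k-1)!\,\al^{k-1}$ of $p_k$ in $J_{(k)}$ is a unit. Hence the output condition for
products of arbitrarily many Jack functions is again equivalent to (c).

\section{Extension to Macdonald functions}\label{sec:mac}

\subsection{Definitions}

In this section $J_\lambda=c_\lambda P_\lambda$ is the integral Macdonald function,
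where
\[
c_\lambda=\prod_{s\in\lambda}(1-q^{\arm(s)}t^{\leg(s)+1}),\qquad
c'_\lambda=\prod_{s\in\lambda}(1-q^{\arm(s)+1}t^{\leg(s)}),\qquad
j_\lambda=\langle J_\lambda,J_\lambda\rangle_{q,t}=c_\lambda c'_\lambda .
\]
Shifted symmetric functions are now the polynomials over $\QQ(q,t)$ in
\[
p^*_k(\lambda)=\sum_it^{k(1-i)}(q^{k\lambda_i}-1),\qquad \deg p^*_k=k .
\]
There is a unique such function $\Js_\mu$ of degree at most $|\mu|$ with
\begin{equation}\label{eq:interp}
\Js_\mu(\lambda)=\delta_{\lambda\mu}(-1)^{|\mu|}q^{n(\mu')}t^{-2n(\mu)}j_\mu
\qquad(|\lambda|\le|\mu|);
\end{equation}
see \cite{Ok}. The coefficients $g^\lambda_{\mu\nu}(q,t)$ are defined by
\eqref{eq:g}. They equal $\langle J_\mu J_\nu,J_\lambda\rangle_{q,t}$ in top degree.
These are the conventions of \cite[Section~3]{M2}.

We use plethystic brackets, the Hall pairing $\langle\ ,\ \rangle$, and the series
$\Omega=\sum_{k\ge0}h_k$. The Hall adjoint of an operator $L$ is written $L^\vee$.
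Set
\[
M=(1-q)(1-t^{-1}),\qquad f^\circ=(\omega f)[MX],\qquad
\tH_\ka=t^{-n(\ka)}J_\ka\Bigl[\frac X{1-t}\Bigr],\qquad V_\ka=\tH_\ka^\circ .
\]
Thus $\tH_\ka$ is the modified Macdonald function with parameters $(q,t^{-1})$. The
map $f\mapsto f^\circ$ is self-adjoint, sends $\Lam_\cR$ into itself, and multiplies
$p_k$ by $(-t)^{-k}(1-q^k)(1-t^k)$. Since
$\langle f[X(1-q)],f'[X/(1-t)]\rangle=\langle f,f'\rangle_{q,t}$, we obtain
\begin{equation}\label{eq:V}
V_\ka=(-t)^{-|\ka|}t^{-n(\ka)}J_\ka[X(1-q)],\qquad
\langle V_\ka,\tH_\lambda\rangle=\delta_{\ka\lambda}w_\ka,\qquad
w_\ka:=(-t)^{-|\ka|}t^{-2n(\ka)}j_\ka .
\end{equation}

We quote three results.
\begin{enumerate}
\item[(F1)] $\tH_\ka\in\Lam_\cR$ and $\langle\Omega,\tH_\ka\rangle=1$
\cite{GT,Hai}.
\item[(F2)] Define $\nabla\tH_\ka=T_\ka\tH_\ka$, where
$T_\ka=q^{n(\ka')}t^{-n(\ka)}$, and $\Delta_\phi\tH_\ka=\phi[B_\ka]\tH_\ka$. The
operators $\nabla^{\pm1}$, and $\Delta_\phi$ for $\phi\in\Lam_\cR$, preserve
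$\Lam_\cR$ (\cite{BGHT}; see \cite[Proposition~3.5.14]{Hai}). The Schur basis is
orthonormal, so their adjoints preserve $\Lam_\cR$ too.
\item[(F3)] Let $\mathcal T$ be the ring automorphism $h_k\mapsto h_k+h_{k-1}$,
written $f\mapsto f[X-\epsilon]$ in \cite{GHT}. By \cite[Theorem~I.1]{GHT}, for all
$f$ and $\lambda$,
\[
\langle\Omega f^\circ,\tH_\lambda\rangle
=\langle f^\circ,\tH_\lambda[X+1]\rangle=(\nabla^{-1}\mathcal Tf)[MB_\lambda-1].
\]
\end{enumerate}

\subsection{Two lattices for the shifted product}

The Macdonald pairing is not perfect on $\Lam_\cR$. We use the Hall pairing instead,
and treat inputs and outputs with two different lattices. Define a linear map
$\Sigma$ on $\Lam_{\QQ(q,t)}$ by
\[
\Sigma(f^\circ)=(\nabla^{-1}\mathcal T\nabla f)[MX-1].
\]
For homogeneous $u$ we have $\Sigma u=\omega u$ plus terms of lower degree, so
$\Sigma$ is bijective. By \eqref{eq:V}, $\nabla^\vee V_\ka=T_\ka V_\ka$, that is,
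$\nabla^\vee(f^\circ)=(\nabla f)^\circ$. Hence (F3) reads
\begin{equation}\label{eq:eval}
(\Sigma u)[B_\lambda]=\langle\Omega\,\nabla^\vee u,\tH_\lambda\rangle .
\end{equation}
In particular $u$ is determined by these values. Put
$u*u'=\Sigma^{-1}(\Sigma u\cdot\Sigma u')$.

\begin{proposition}\label{prop:lattices}
Both $\Lam_\cR$ and $\Lam_\cR^\circ=\{f^\circ:f\in\Lam_\cR\}$ are closed under $*$.
For every $N$,
\begin{equation}\label{eq:KN}
\{(\langle f,\tH_\ka\rangle)_{\ka\vdash N}:f\in\Lam_\cR\}
=\{(\phi[B_\ka])_{\ka\vdash N}:\phi\in\Lam_\cR\}.
\end{equation}
\end{proposition}
\begin{proof}
By (F2), $\nabla^{-1}\mathcal T\nabla$ is an automorphism of the module $\Lam_\cR$.
So $\Sigma(\Lam^\circ_\cR)=\{\phi[MX-1]:\phi\in\Lam_\cR\}$. This is a ring, and
therefore $\Lam_\cR^\circ$ is closed under $*$.

Next let $\phi\in\Lam_\cR$ and $u=\Sigma^{-1}\phi$. By \eqref{eq:eval} and (F1),
\[
\langle\Omega\,\nabla^\vee u,\tH_\lambda\rangle=\phi[B_\lambda]
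=\langle\Delta_\phi^\vee\Omega,\tH_\lambda\rangle\qquad\text{for all }\lambda .
\]
Thus $\nabla^\vee u=\Omega^{-1}\Delta_\phi^\vee\Omega$ in the degree completion. The
right side has coefficients in $\cR$, by (F2) and $\Omega^{-1}=\sum(-1)^ke_k$. So
$u\in\Lam_\cR$. We have shown that $\Sigma^{-1}$ preserves $\Lam_\cR$. It agrees with
$\omega$ up to lower degree, so it is an automorphism of $\Lam_\cR$. Hence $\Lam_\cR$
is closed under $*$.

Finally, as $u$ runs over $\Lam_\cR$, so does $\Sigma u$, and the degree-$N$ part of
$\Omega\,\nabla^\vee u$ runs over the degree-$N$ part of $\Lam_\cR$. So
\eqref{eq:eval} gives \eqref{eq:KN}.
\end{proof}

The first identity below is a known expression for the interpolation polynomials
\cite{GHT,BDD}. We verify it in order to fix the normalization.

\begin{lemma}\label{lem:ghat}
We have $\Js_\mu(\lambda)=t^{|\mu|+n(\mu)}(\Sigma V_\mu)[B_\lambda]$ and
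\begin{equation}\label{eq:mtri}
\hat g^\lambda_{\mu\nu}=(-1)^{|\lambda|}t^{|\mu|+|\nu|}\langle V_\mu*V_\nu,\tH_\lambda\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Since $p_k[B_\lambda]=p^*_k(\lambda)/(q^k-1)$, the function
$\lambda\mapsto(\Sigma V_\mu)[B_\lambda]$ is shifted symmetric of degree at most
$|\mu|$. For $|\lambda|\le|\mu|$ its value is $\delta_{\lambda\mu}T_\mu w_\mu$, by
\eqref{eq:eval} and \eqref{eq:V}. Comparison with \eqref{eq:interp} gives the first
identity. By \eqref{eq:g}, the coefficient of $V_\lambda$ in $V_\mu*V_\nu$ is then
\[
t^{|\lambda|+n(\lambda)-|\mu|-n(\mu)-|\nu|-n(\nu)}\,g^\lambda_{\mu\nu}/j_\lambda .
\]
Multiplying by $w_\lambda$ gives \eqref{eq:mtri}.
\end{proof}

\subsection{Resonant and nonresonant primes}

The ring $\cR$ is factorial, so membership in $\Lam_\cR$ can be tested one prime
element $\pp$ at a time. Let $\cO$ be the localization at $\pp$. Call $\pp$
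\emph{resonant} if it divides some $1-q^at^b$ with $a,b\ge1$. Up to units, the
resonant primes are the cyclotomic polynomials $\Phi_d(q^at^b)$ with $a,b\ge1$
coprime. For a family $\gamma$ we now put $f_\gamma=\sum_{\ka\vdash N}\gamma_\ka V_\ka$.

\begin{lemma}\label{lem:nonres}
If $\pp$ is not resonant, then $f_\gamma\in\Lam_\cO$ if and only if
$\gamma_\ka w_\ka\in\cO$ for every $\ka$.
\end{lemma}
\begin{proof}
The condition is necessary because
$\gamma_\ka w_\ka=\langle f_\gamma,\tH_\ka\rangle$. For sufficiency we must show that
$V_\ka/w_\ka\in\Lam_\cO$.

We claim that the multiset of weights of a partition, taken modulo $\pp$, determines
the partition. This is clear if distinct boxes have distinct weights modulo $\pp$.
Otherwise $\pp=\Phi_d(w)$ for a primitive monomial $w$, and the monomials congruent
to $1$ are the powers of $w^d$. As $\pp$ is not resonant, we may take
$w^d=q^xt^{-y}$ with $x,y\ge0$. The classes of boxes with congruent weights are then
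rays $s,\ s+(y,x),\ s+2(y,x),\dots$ in the quadrant. A Young diagram meets each ray
in an initial segment, so it is determined by the lengths of these segments. This
proves the claim.

Consequently, for distinct $\ka,\tk\vdash N$, some $e_k[B_\ka]-e_k[B_{\tk}]$ is a unit
of $\cO$. Lagrange interpolation gives $\phi\in\Lam_\cO$ with
$\phi[B_\tau]=\delta_{\ka\tau}$ for all $\tau\vdash N$. By \eqref{eq:KN} there is
$f\in\Lam_\cO$, homogeneous of degree $N$, with
$\langle f,\tH_\tau\rangle=\delta_{\ka\tau}$. By \eqref{eq:V}, $f=V_\ka/w_\ka$.
\end{proof}

Suppose now that $\pp=\Phi_d(q^at^b)$ is resonant. Then $\cO\supset\QQ$, and all
$1-q^k$ and $1-t^k$ are units. So the maps $f\mapsto f^\circ$,
$f\mapsto f[X(1-q)]$ and $f\mapsto f[X(1-t)]$ are automorphisms of $\Lam_\cO$. Also
$J_\ka\in\Lam_\cO$, and $\langle\ ,\ \rangle_{q,t}$ takes values in $\cO$ on
$\Lam_\cO$.

\begin{lemma}\label{lem:mtest}
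For resonant $\pp=\Phi_d(q^at^b)$, Lemma~\ref{lem:test} holds for Macdonald
functions, with the same partition $\eta$.
\end{lemma}
\begin{proof}
As before, the matrix $\langle m_\rho J_\eta,J_{\eta+\tau}\rangle_{q,t}$ is triangular
over $\cO$, now with diagonal entries $c_\eta c'_{\eta+\rho}$. The prime $\pp$ divides
$1-q^xt^y$ only if $bx=ay$. By Lemma~\ref{lem:stair} the diagonal entries are units.
\end{proof}

\subsection{Proof of the Macdonald theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mac}]
Since $V_\mu,V_\nu,\tH_\lambda\in\Lam_\cR$, Proposition~\ref{prop:lattices} and
\eqref{eq:mtri} give $\hat g^\lambda_{\mu\nu}\in\cR$. By \eqref{eq:V} and
\eqref{eq:KN}, condition (c) is equivalent to $f_\gamma\in\Lam_\cR$.

\emph{Sufficiency.} Let $f_\gamma\in\Lam_\cR$. Up to a unit, the input sum is
$\langle V_\mu*f_\gamma,\tH_\lambda\rangle$, which lies in $\cR$ because $\Lam_\cR$ is
closed under $*$. For the output sum we use the other lattice. We have
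$V_\mu*V_\nu=u^\circ$ with $u\in\Lam_\cR$, so up to a unit the sum is
$\sum_\ka\gamma_\ka\langle u^\circ,\tH_\ka\rangle=\langle u,f_\gamma\rangle\in\cR$.
Thus (c) implies (a), and (a) implies (b).

\emph{Necessity.} Assume (b). Taking $\mu=\emptyset$ gives $\gamma_\ka w_\ka\in\cR$.
By Lemma~\ref{lem:nonres}, $f_\gamma\in\Lam_\cO$ at every nonresonant prime. At a
resonant prime put $F=\sum_\ka\gamma_\ka t^{-n(\ka)}J_\ka$. Condition (b) says that
$\langle FJ_\mu,J_\lambda\rangle_{q,t}\in\cR$ for all $\mu,\lambda$, so
$F\in\Lam_\cO$ by Lemma~\ref{lem:mtest}. Hence
$f_\gamma=(-t)^{-N}F[X(1-q)]\in\Lam_\cO$. This proves (c).

\emph{The modulus.} By the equivalence just proved, the modulus is the greatest common
divisor of the Schur coefficients of $V_\ka-V_{\tk}$. We compute its order $v$ at
each prime $\pp$.

If $\pp$ is not resonant, Lemma~\ref{lem:nonres} shows that $v$ is the smaller of the
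orders of $w_\ka$ and $w_{\tk}$. The quotient $w_\ka/\pi_\ka$ has only resonant prime
factors, and so does $\cD$. Thus $v$ is the order of
$\gcd(\pi_\ka,\pi_{\tk})\,\cD$.

Let $\pp=\Phi_d(w)$ be resonant, with $w=q^at^b$. It does not divide $\pi_\ka$. Since
$f\mapsto f^\circ$ is an automorphism of $\Lam_\cO$, $v$ is the least order of a Schur
coefficient of $\tH_\ka-\tH_{\tk}$. By \eqref{eq:KN} this is the least order of
$\phi[B_\ka]-\phi[B_{\tk}]$. As $\cO\supset\QQ$, power sums suffice. So $v$ is the
least order of $E(q^k,t^k)$ over $k\ge1$, where $E=B_\ka-B_{\tk}$.

Choose a monomial $z$ with $\cR=\ZZ[w^{\pm1},z^{\pm1}]$, write $E=\sum_lz^lE_l(w)$, and
let $\zeta$ be a primitive $d$th root of unity. The order of
$E(q^k,t^k)=\sum_lz^{kl}E_l(w^k)$ at $\pp$ is the least multiplicity of $\zeta^k$ as a
root of the $E_l$. As $k$ varies, $\zeta^k$ runs over all $d$th roots of unity. Hence
$v$ is the largest integer such that $(1-w^d)^v$ divides $E$. The binomials
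$1-q^xt^y$ with $x,y\ge1$ that are divisible by $\pp$ are the $1-w^{d'}$ with
$d\mid d'$. Each is a multiple of $1-w^d$ and contains $\pp$ once. So $v$ is the order
of $\cD(\ka,\tk)$ at $\pp$.
\end{proof}

Taking for $f_\gamma$ a Schur function, we see that the congruences of size $N$ form a
free $\cR$-module. A basis is given by the families
$\gamma_\ka=\langle s_\rho,\tH_\ka\rangle/w_\ka$ with $\rho\vdash N$, whose numerators
are modified $q,t$-Kostka coefficients.

\subsection{The Jack limit}

\begin{proof}[Proof of Corollary~\ref{cor:int}]
We have $V_\mu/\pi_\mu\in\Lam_\cR$. At nonresonant primes this follows from
Lemma~\ref{lem:nonres}, and at resonant primes $\pi_\mu$ is a unit. By
\eqref{eq:mtri} and Proposition~\ref{prop:lattices}, $\pi_\mu\pi_\nu$ divides
$\hat g^\lambda_{\mu\nu}$.

Now fix a real $\al>0$, put $q=t^\al$, and let $t\to1$. For
$k=|\lambda|-|\mu|\ge0$, Lemma~\ref{lem:ghat}, \eqref{eq:eval} and \eqref{eq:V} give
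\[
\Js_\mu(\lambda)=(-1)^{|\mu|}T_\mu t^{-n(\lambda)}
\bigl\langle h_k[X/(1-q)]\,J_\mu,J_\lambda\bigr\rangle_{q,t}.
\]
In the limit, $(1-t)^{-|\ka|}J_\ka$ tends to the Jack function and
$\langle\ ,\ \rangle_{q,t}$ tends to $\langle\ ,\ \rangle_\al$
\cite[Ch.~VI, \S10]{Mac}. Also $(1-t)^kh_k[X/(1-q)]\to p_1^k/(\al^kk!)$. By
Proposition~\ref{prop:sh}, $(-\al(1-t)^2)^{-|\mu|}\Js_\mu(\lambda)$ therefore tends to
the value of the shifted Jack function. Evaluating \eqref{eq:g} at partitions of
increasing size gives a triangular system for the coefficients, and its rescaled
diagonal entries have nonzero limits. It follows that
\begin{equation}\label{eq:limit}
(1-t)^{-2|\mu|-2|\nu|}\,\hat g^\lambda_{\mu\nu}(t^\al,t)\ \longrightarrow\
(-\al)^{|\mu|+|\nu|-|\lambda|}\,g^\lambda_{\mu\nu}(\al).
\end{equation}

Suppose that $G\in\cR$ and that $(1-t)^{-m}G(t^\al,t)$ has a finite limit for every
$\al>0$. Expand $G$ in $\ZZ[[1-q,1-t]]$. Its lowest nonzero homogeneous part must have
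degree at least $m$. The limit is the degree-$m$ part evaluated at $(\al,1)$, so it
lies in $\ZZ[\al]$. Apply this to $\hat g^\lambda_{\mu\nu}/(\pi_\mu\pi_\nu)$ and to
$(\hat g_\sigma-\hat g_{\tilde\sigma})/(1-q^at^b)^k$, the latter being in $\cR$ by
Theorem~\ref{thm:mac}. With \eqref{eq:limit} and $(1-q^at^b)/(1-t)\to a\al+b$, this
gives both Jack statements.
\end{proof}

\section{Ratios at a common zero}\label{sec:ratio}

We keep the Macdonald notation and put $h=1-qt^2$. Orders and leading coefficients
along $h=0$ are taken after substituting $q=t^{-2}(1-h)$ and expanding in $h$ over
$\QQ(t)$. Call a rational function \emph{elementary} if it is a signed monomial times
a quotient of products of binomials $1-q^xt^y$. The leading coefficient of such a
binomial is $1-t^{y-2x}$ or the constant $x$. So the leading coefficient of an
elementary function has no zero or pole in $(-1,0)$.

\subsection{Three added boxes}

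Work in six variables, with $\bar P_\nu=P_\nu/P_\nu(1,t,\dots,t^5)$ and
$y_i=q^{\nu_i}t^{6-i}$. The Pieri rule \cite[Ch.~VI, \S6]{Mac} states that
\begin{equation}\label{eq:pieri}
e_k\bar P_\nu=\sum_{|I|=k}t^{\binom k2}
\prod_{i\in I,\ l\notin I}\frac{ty_i-y_l}{y_i-y_l}\ \bar P_{\nu+I},
\end{equation}
where $\nu+I$ has one more box in each row of $I$. The terms for which $\nu+I$ is not
a partition vanish.

Let $I$ consist of three rows in which $\nu$ has an addable box, and let
$\lambda=\nu+I$. Apply $e_1$ and then $e_2$. The factors with $l\notin I$ are the same
as for $e_3$, so the coefficient of $\bar P_\lambda$ in $e_2e_1\bar P_\nu$ is
$t^{-2}W_I$ times its coefficient in $e_3\bar P_\nu$, where
\[
W_I=\sum_{i\in I}\ \prod_{l\in I\setminus i}\psi(y_l/y_i),\qquad
\psi(z)=\frac{(t-z)(tz-q)}{(1-z)(z-q)} .
\]
We have
\[
J_{21}=(1-t)^2h\,e_1e_2-(1-q)(1-t)(1-t^3)\,e_3,\qquad
J_{111}=(1-t)(1-t^2)(1-t^3)\,e_3 .
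\]
Therefore
\begin{equation}\label{eq:Q}
Q_I:=\frac{\hat g^\lambda_{21,\nu}}{\hat g^\lambda_{111,\nu}}
=\frac{h\,W_I}{(1+t)(1-t^3)}+\frac{t^2(q-1)}{1-t^2},
\end{equation}
and the last term equals $1$ on $h=0$. The denominator $\hat g^\lambda_{111,\nu}$ is
nonzero and elementary, by \eqref{eq:pieri} and the product formula for
$P_\nu(1,t,\dots,t^5)$.

\subsection{The two examples}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
The pairs $21,111$ in (i) and $\lambda,\tilde\lambda$ in (ii) are related by moving a
box down two rows and one column to the left, so both have hook $h$. The partition
$\nu=(5,3,3,2,1)$ has addable boxes in rows $1,2,4,6$. With $w=qt^2=1-h$,
\[
y_1=t^{-5}w^5,\qquad y_2=qw^2,\qquad y_4=qw,\qquad y_6=1 .
\]
A factor $\psi(y_l/y_i)$ is regular along $h=0$ unless $y_l/y_i$ restricts there to
$1$ or to $q=t^{-2}$, and its poles are at most simple. For $k=1,2$,
\begin{equation}\label{eq:res}
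h\,\psi(qw^k)\big|_{h=0}=\frac{1-t^3}{k(1+t)} .
\end{equation}

(i) Here $I=\{2,4,6\}$. By \eqref{eq:res}, the term $i=6$ of $W_I$ has a double pole.
The terms $i=2$ and $i=4$ have at most simple poles, since $y_6/y_2$ and $y_6/y_4$
restrict to $t^2$. By \eqref{eq:Q}, $Q_I$ has a simple pole. So $g^\lambda_{21,\nu}$ is
nonzero, and its order is one less than that of $g^\lambda_{111,\nu}$.

(ii) Here $\lambda$ corresponds to $I=\{1,2,6\}$ and $\tilde\lambda$ to
$\tilde I=\{1,4,6\}$. In both cases the terms with $i\ne6$ are regular, as their
arguments restrict to $t^3,t^5$ or to $t^{-3},t^2$. The term $i=6$ is
$\psi(qw^k)\psi(y_1)$, with $k=2$ for $I$ and $k=1$ for $\tilde I$. Put
\[
\xi=\frac{\psi(y_1)|_{h=0}}{(1+t)^2}=\frac{t(1-t+t^2)}{1+t+t^2+t^3+t^4}.
\]
By \eqref{eq:Q} and \eqref{eq:res}, on $h=0$ we have
\[
Q_I=1+\frac\xi2,\qquad
Q_{\tilde I}=1+\xi=\frac{1+2t+2t^3+t^4}{1+t+t^2+t^3+t^4}.
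\]
The last numerator is $-2$ at $t=-1$ and $1$ at $t=0$, so it has a root
$t_0\in(-1,0)$. At $t_0$ we have $1+\xi/2=1/2$. Finally,
$g^\lambda_{21,\nu}/g^{\tilde\lambda}_{21,\nu}$ is an elementary function times
$Q_I/Q_{\tilde I}$. Its leading coefficient therefore has a pole at $t_0$.
\end{proof}

The proof shows that (ii) persists under any renormalization by monomials and hook
products.

\section{The Hilbert scheme of points}\label{sec:hilb}

Let the two-dimensional torus $T$ act on $\Hilb^N(\mathbb C^2)$ with the conventions of
\cite[Section~4]{M2}. The fixed points $I_\ka$ are indexed by $\ka\vdash N$, and the
dual $\mathcal E$ of the tautological bundle has character $B_\ka$ at $I_\ka$. The Jack
norm $j_\ka$ is, up to sign, the tangent Euler class. So the sums singled out by
Theorem~\ref{thm:jack}(c) are localization formulas for tautological classes, and the
theorem says that the coefficients satisfy no other congruences of the form
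\eqref{eq:def}.

In \cite{M2}, a single class representing all three indices is constructed for Jack
coefficients in top degree. It exists in integral $K$-theory and in every degree.

\begin{proposition}
For all $k,l,N\ge0$ there is a class in $K_T(\Hilb^k\times\Hilb^l\times\Hilb^N)$ whose
restriction to each fixed point $(I_\mu,I_\nu,I_\lambda)$ is
$\hat g^\lambda_{\mu\nu}$.
\end{proposition}
\begin{proof}
Expanding \eqref{eq:mtri} in Schur functions gives
\[
\hat g^\lambda_{\mu\nu}=(-1)^Nt^{k+l}
\sum_{\rho\vdash k,\ \tau\vdash l,\ \theta\vdash N}
\langle s_\rho*s_\tau,s_\theta\rangle\,
\langle s_\rho^\circ,\tH_\mu\rangle\,\langle s_\tau^\circ,\tH_\nu\rangle\,
\langle s_\theta,\tH_\lambda\rangle .
\]
The first factor in the sum lies in $\cR$ by Proposition~\ref{prop:lattices}. By
\eqref{eq:KN}, each of the other three is the fixed-point restriction of an
$\cR$-linear combination of Schur functors of $\mathcal E$. The corresponding sum of
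exterior products of these classes has the required restrictions.
\end{proof}

\end{document}
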